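\documentclass{amsart}

\usepackage{hyperref}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Conformal models and a linear moment problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Richards and Younsi showed that, under suitable boundary conditions, a meromorphic function on an analytic Jordan domain becomes a rational map of least possible degree after a conformal change of variable. Their proof welds a Riemann surface and uniformizes it. We give a short proof in the plane which uses neither uniformization nor the Riemann mapping theorem. The change of variable is found by solving linear equations, and the rational map by matching finitely many coefficients.
\end{abstract}

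\maketitle

A rational map $r$ is called a \textit{conformal model} for a meromorphic function $f$ on a domain $D$ if $f=r\circ\phi$ for some injective holomorphic $\phi:D\to\mathbb{C}$. This note concerns the existence of models of least possible degree.

A finite Blaschke product on the unit disk $\mathbb{D}$ has a polynomial model of the same degree. Ebenfelt, Khavinson and Shapiro \cite{EKS} obtained this by the continuity method, Richards \cite{RI} by classifying level curves, and Younsi \cite{YOU} by welding. Lowther and Speyer found polynomial models for all functions holomorphic on $\overline{\mathbb{D}}$, by an approximation argument which does not bound the degree. Their proof and a survey of the subject can be found in \cite[Section 4]{RIS}.

Our purpose is to give a simpler proof of the following theorem of Richards and Younsi \cite{RY}.

\begin{theorem}
\label{MainThm}
Let $D$ be the interior of an analytic Jordan curve, and let $f$ be meromorphic near $\overline{D}$, with $M$ zeros and $N$ poles in $D$ counted with multiplicity. Suppose that $f(\partial D)$ is a Jordan curve surrounding $0$ and that $f'\neq0$ on $\partial D$. Then
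$$f=r\circ\phi\quad\text{on } D,$$
where $\phi:D\to\mathbb{C}$ is holomorphic and injective and $r$ is rational of degree $\max(M,N)$.

Moreover, one can arrange that $\phi(D)$ contains every finite zero and pole of $r$, and that $\infty$ is a pole of order $M-N$ if $M\geq N$ and a zero of order $N-M$ if $N\geq M$.
\end{theorem}

The simplest earlier proof known to us is the original one, which extends that of \cite{YOU}. It takes Riemann maps of $D$ and of both faces of $f(\partial D)$, continues them across the boundaries, lifts one covering through another, and welds two disks along the lift. The existence of $\phi$ is then quoted from the uniformization theorem.

The proof below has no abstract surface and quotes no existence theorem for conformal maps. Its idea is that the nonlinear equation $f=r\circ\phi$, in which both $r$ and $\phi$ are unknown, can be replaced by \emph{linear} equations for $\phi$ alone. Indeed, suppose that the theorem holds with $r(\zeta)\sim\zeta^n$ at $\infty$, where $n=M-N>0$, and let $\gamma$ be a curve running just inside $\partial D$. For a suitable branch $g$ of $f^{1/n}$, the substitution $\zeta=\phi(z)$ and a residue at $\infty$ give
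\begin{equation}
\label{Moments}
\frac{1}{2\pi i}\int_\gamma \frac{\phi'(z)}{g(z)^{k}}\,dz=
\begin{cases}1&\text{if }k=1,\\ 0&\text{if }k=2,3,\dots.\end{cases}
\end{equation}
We show that these moment equations have a solution, and that every solution has the required properties. Besides elementary Cauchy theory, we need only Green's formula, the Riesz representation theorem, and Weyl's lemma for $\partial/\partial\bar z$, whose one-line proof is recalled.

Several ingredients have precedents. For Blaschke products, the root $f^{1/n}$ is the fingerprint of \cite{EKS}. Treating welding as a linear problem, with injectivity proved afterwards by the argument principle, is classical in the theory of boundary value problems with a shift, where existence comes from Fredholm integral equations (see \cite{GAK}). The closest modern work is that of Schippers and Staubach \cite{SS}, who solve the linear problem using composition operators on a Hilbert space and obtain injectivity from the Grunsky matrix. Our existence step is an instance of the $L^2$ method of Weyl \cite{WEY} and H\"ormander \cite{HOR}, and is a planar relative of the construction of a differential with a double pole on a compact surface. Our construction of $r$ imitates that of the Faber polynomials. What we add is the reduction to \eqref{Moments}. These equations are posed inside $D$, so that a single inequality solves them, with no operator to invert and no boundary regularity to prove.

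Section 1 gives the complete proof of Theorem \ref{MainThm}. In Section 2 we note that on the disk it also yields a convergent procedure for computing $\phi$.

\section{Proof of Theorem \ref{MainThm}}

We begin by defining the root $g$ and the curves $\gamma$ appearing in \eqref{Moments}.

Since $f$ is locally injective on $\partial D$, the point $f(z)$ moves along the Jordan curve $f(\partial D)$ without reversing direction as $z$ traverses $\partial D$. By the argument principle it makes $|M-N|$ full turns, so $M\neq N$. The hypotheses also hold for $1/f$, and we may therefore assume that $n:=M-N\geq1$.

As $\arg f$ increases by $2\pi n$ along $\partial D$, there is a zero-free holomorphic function $g$ near $\partial D$ with $g^n=f$. Two distinct points of $\partial D$ with the same image under $f$ are $j$ turns apart for some $0<j<n$, so their images under $g$ differ by the factor $e^{2\pi ij/n}\neq1$. Thus $g$ is injective on $\partial D$. Since also $g'\neq0$ there, $g$ is injective on an open neighborhood $A$ of $\partial D$.

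By a \textit{contour} we mean a positively oriented smooth Jordan curve $\gamma\subset D$ which surrounds the compact set $D\setminus A$. Every compact subset of $D$ is surrounded by a contour, obtained by pushing $\partial D$ slightly inward. Since $g$ is holomorphic and zero-free between $\gamma$ and $\partial D$, both $g(\gamma)$ and $g(\partial D)$ are smooth Jordan curves with winding number $1$ about $0$.

\begin{proof}[Proof of Theorem \ref{MainThm}]
\textit{Step 1. There is a holomorphic function $\phi$ on $D$ satisfying \eqref{Moments} for every contour $\gamma$.}

The map $1/g$ sends $\partial D$ onto the negatively oriented boundary of a Jordan domain $\Omega$, which contains some disk $\{|t|<\rho\}$. Consider the vector space of smooth functions $u$ on $\overline{D}$ which agree near $\partial D$ with $P(1/g)$ for some polynomial $P$. The mean value inequality and Green's formula, first in $\Omega$ and then in $D$, give
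$$
\pi\rho^2|P'(0)|^2\leq\iint_\Omega|P'|^2
=-\frac{1}{2i}\int_{\partial D}\bar u\,du
=\iint_D\left(|u_{\bar z}|^2-|u_z|^2\right)
\leq\iint_D|u_{\bar z}|^2 .
$$
Hence $u_{\bar z}\mapsto P'(0)$ is a well-defined bounded linear functional on a subspace of $L^2(D)$. By the Riesz representation theorem, there is $h\in L^2(D)$ such that
$$\frac1\pi\iint_D h\,u_{\bar z}=P'(0)$$
for all these $u$. In particular, the integral vanishes when $u$ has compact support in $D$, so $h$ is holomorphic. (This is Weyl's lemma: the mollifications of $h$ are holomorphic and converge to $h$ locally in $L^2$, hence locally uniformly.)

Let $\phi$ be a primitive of $h$ on $D$. Given a contour $\gamma$ and $k\geq1$, take $u=\chi g^{-k}$, where $\chi$ is smooth, vanishes near $D\setminus A$, and equals $1$ on and outside $\gamma$. Then $P(t)=t^k$ and $u_{\bar z}=0$ outside $\gamma$, so Green's formula inside $\gamma$ turns the last display into \eqref{Moments}.

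\medskip
\textit{Step 2. For every contour $\gamma$, the function $\psi:=\phi\circ g^{-1}$ extends holomorphically from $\Gamma:=g(\gamma)$ to the exterior of $\Gamma$, with $\psi(w)=w+O(1)$ at $\infty$.}

Cauchy's formula in a thin ring around $\Gamma$ gives $\psi=\alpha+\beta$ near $\Gamma$, where $\alpha$ is holomorphic on and inside $\Gamma$, while $\beta$ is holomorphic on and outside $\Gamma$ and vanishes at $\infty$. For $k\geq1$ we have $\int_\Gamma w^{-k}\beta'(w)\,dw=0$, as one sees by deforming $\Gamma$ to a large circle. The left side of \eqref{Moments} therefore equals
$$\frac{1}{2\pi i}\int_\Gamma\frac{\alpha'(w)}{w^k}\,dw,$$
the coefficient of $w^{k-1}$ in the Taylor series of $\alpha'$ at $0$. Thus $\alpha'\equiv1$, and $w+\alpha(0)+\beta(w)$ is the required extension.

\medskip
\textit{Step 3. The function $\phi$ is injective.}

We prove the following count, which will be used twice.

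\begin{itemize}
\item[$(*)$] \textit{Let $F$ be holomorphic and non-constant on $D$. Suppose that $F=G\circ g$ on a contour $\gamma$, where $G$ is holomorphic on and outside $\Gamma=g(\gamma)$ and $G(w)=O(w^d)$ at $\infty$ for an integer $d\geq0$. Then $F$ takes each value at no more than $d$ points inside $\gamma$.}
\end{itemize}

Indeed, if $a\notin F(\gamma)$, then the number of zeros of $F-a$ inside $\gamma$ is
$$\frac{1}{2\pi i}\int_\gamma\frac{dF}{F-a}=\frac{1}{2\pi i}\int_\Gamma\frac{dG}{G-a}\leq d,$$
because the second integral counts the poles minus the zeros of $G-a$ outside $\Gamma$, including $\infty$. The set of values taken at more than $d$ points inside $\gamma$ is therefore contained in $F(\gamma)$, which has area zero. This set is open, by the open mapping theorem, so it is empty. This proves $(*)$.

By \eqref{Moments} with $k=1$, the function $\phi$ is non-constant. Taking $F=\phi$, $G=\psi$ and $d=1$ in $(*)$ shows that $\phi$ is injective inside every contour, hence on $D$.

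\medskip
\textit{Step 4. Construction of $r$.}

Fix a contour $\gamma$ and let $\psi$ be as in Step 2. Let $b_1,\dots,b_N$ be the poles of $f$ in $D$, repeated according to multiplicity, and put $q(\zeta):=\prod_{j=1}^N(\zeta-\phi(b_j))$. At $\infty$, the Laurent series of $w^nq(\psi(w))$ begins with $w^M$, and that of $\psi(w)^j$ begins with $w^j$. Subtracting in turn suitable multiples of $\psi^M,\psi^{M-1},\dots,1$, we find a monic polynomial $p$ of degree $M$ such that
$$G(w):=w^nq(\psi(w))-p(\psi(w))$$
vanishes at $\infty$. The function
$$F(z):=f(z)\,q(\phi(z))-p(\phi(z))$$
is holomorphic on $D$ by the choice of $q$, and equals $G\circ g$ on $\gamma$. By $(*)$ with $d=0$, it must be constant. Then $G$ equals the same constant on $\Gamma$, hence outside $\Gamma$, and this constant is $G(\infty)=0$. So $f=r\circ\phi$ with $r:=p/q$.

Since $\phi$ is injective, $r$ has $M$ zeros and $N$ poles in $\phi(D)$. These account for all the roots of $p$ and $q$. Hence $r$ has degree $M$, has no other finite zero or pole, and has a pole of order $M-N$ at $\infty$.
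\end{proof}

\begin{remark}
When $f$ has no poles, $q=1$ and the model is the polynomial part of $(\psi^{-1})^n$ at $\infty$. For a Blaschke product, this is the $n$-th Faber polynomial of the closure of $\phi(\mathbb{D})$.
\end{remark}

\section{Computing the conformal map}

Explicit formulas for $\phi$ are given in \cite{RY2} for Blaschke products of degree at most three, and for those whose zeros are equally spaced on a circle about $0$. The linearity of \eqref{Moments} gives an approximation procedure for every $f$ as in Theorem \ref{MainThm} with $D=\mathbb{D}$. As before, we assume that $M>N$.

Let $\mathcal{D}$ be the Hilbert space of holomorphic functions on $\mathbb{D}$ which vanish at $0$ and have square-integrable derivative, with inner product
$$\Big\langle\sum_{j\geq1}c_jz^j,\sum_{j\geq1}d_jz^j\Big\rangle:=\sum_{j\geq1}j\,c_j\overline{d_j}.$$
Expand $g(z)^{-k}=\sum_{j\in\mathbb{Z}}a_{kj}z^{-j}$ near the unit circle and set $e_k(z):=\sum_{j\geq1}\overline{a_{kj}}\,z^j$. These coefficients decay geometrically in $j$, so $e_k\in\mathcal{D}$. For $\phi\in\mathcal{D}$, the equations \eqref{Moments} read $\langle\phi,e_k\rangle=\delta_{k1}$ for all $k\geq1$.

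\begin{proposition}
For each $m\geq1$, exactly one function $\phi_m$ in the span of $e_1,\dots,e_m$ satisfies $\langle\phi_m,e_k\rangle=\delta_{k1}$ for $k=1,\dots,m$. The sequence $(\phi_m)$ converges in $\mathcal{D}$, hence locally uniformly, to a map $\phi$ for which Theorem \ref{MainThm} holds.
\end{proposition}

\begin{proof}
Step 1 provides a solution $\phi_*\in\mathcal{D}$ of \eqref{Moments}, after subtracting a constant. The conditions on $\phi_m$ say precisely that it is the orthogonal projection of $\phi_*$ onto the span of $e_1,\dots,e_m$. These projections converge in $\mathcal{D}$, and their limit satisfies \eqref{Moments}. Steps 2--4 apply to any holomorphic solution of these equations.
\end{proof}

\end{document}
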